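\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\logSH}{\mathbf{log}\mathcal{SH}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\logDM}{\mathbf{log}\mathcal{DM}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\SmlSm}{\mathrm{SmlSm}}
\newcommand{\loget}{\mathrm{l\acute{e}t}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\sh}{\mathrm{sh}}
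\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Tame descent for motivic spectra over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merici compared tame motives with log-\'etale motives over a perfect field admitting resolution of singularities. We construct the comparison functor for $\P^1$-spectra over every quasi-compact quasi-separated scheme, with no resolution hypothesis. Thus the $\A^1$-colocalization of any log-\'etale motivic spectrum satisfies tame descent. Inverting $\P^1$ is necessary: for $S^1$-spectra the functor does not exist over the affine plane in characteristic $p$. In Merici's setting, over a field of finite cohomological dimension, we show that the functor is fully faithful on hypercomplete objects.
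\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a quasi-compact quasi-separated (qcqs) scheme. Write $\SH(S)$ for the stable motivic homotopy category, and $\logSH(S)$ for its logarithmic analogue \cite{BPOSH}, built from log smooth $S$-schemes with $\bcube=(\P^1,\infty)$ in place of $\A^1$. The second category contains theories that are not $\A^1$-invariant, such as Hodge, prismatic and syntomic cohomology. Sending a log scheme $Y$ to the open subscheme $Y^\circ$ where its log structure is trivial gives adjoint functors
\[
\omega_\sharp\dashv\omega^*\dashv\omega_*,\qquad \omega^*\colon\SH(S)\hookrightarrow\logSH(S),
\]
and likewise for the categories $\SH^{S^1}(S)$ and $\logSH^{S^1}(S)$ of $S^1$-spectra. The functor $\omega_*$ is called the $\A^1$-colocalization. Over a perfect field with resolution of singularities it is given by
\begin{equation}\label{eq:comp}
(\omega_*F)(X)\simeq F(\overline X,\partial X)
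\end{equation}
for any smooth compactification $\overline X$ with strict normal crossing boundary \cite{BPO,Par25}.

Because of wild ramification, $\omega_*$ does not preserve \'etale descent (\cite{ESS}, \cite[Remark 6.3]{MerCrys}). Merici \cite[Theorem 1.1]{Mer} showed that the tame topology of H\"ubner and Schmidt \cite{HS} repairs this. If $k$ is a perfect field of characteristic $p$ with resolution of singularities, then $\omega^*\dashv\omega_*$ induces an adjunction between the tame category $\SH^{S^1}_t(k)$ and the log-\'etale category $\logSH^{S^1}_{\loget}(k)$, and similarly for effective motives with transfers. His proof rests on \eqref{eq:comp}. He expected the result to hold without resolution, and a similar one to hold over a general base, with a view to a tame version of syntomic cohomology.

Our main theorem confirms both expectations for $\P^1$-spectra.

\begin{thm}[see Theorem \ref{thm:general}]\label{thm:A}
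For every qcqs scheme $S$, the adjunction $\omega^*\dashv\omega_*$ induces an adjunction
\[
\omega_t^*\colon\SH_t(S)\rightleftarrows\logSH_{\loget}(S):\omega^t_*
\]
such that the squares
\[
\begin{tikzcd}
\SH(S)\ar[r,"\omega^*"]\ar[d,"L_t"']&\logSH(S)\ar[d,"L_{\loget}"]&
\SH(S)&\logSH(S)\ar[l,"\omega_*"']\\
\SH_t(S)\ar[r,"\omega_t^*"]&\logSH_{\loget}(S)&
\SH_t(S)\ar[u,hook]&\logSH_{\loget}(S)\ar[l,"\omega^t_*"']\ar[u,hook]
\end{tikzcd}
\]
commute. The functor $\omega_t^*$ is lax symmetric monoidal. The same holds with $\logSH(S)$ replaced by its category of $\omega^*\one$-modules, and for $\DM(k)$ and $\logDM(k)$ over any perfect field $k$.
\end{thm}

In concrete terms, it says the following.

\begin{cor}\label{cor:descent}
Let $E\in\logSH_{\loget}(S)$, and let $U\to X$ be a tame cover of smooth $S$-schemes. Then
\[
(\omega_*E)(X)\simeq\Tot\big((\omega_*E)(U)\rightrightarrows(\omega_*E)(U\times_XU)\cdots\big).
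\]
\end{cor}

This applies to the log prismatic and syntomic spectra of \cite{BLMP}, and provides the tame syntomic spectrum asked for in \cite{Mer}. The colocalization of $\omega^*\one$-modules is the one used by Annala, Hoyois and Iwasa \cite{AHI} and by Park \cite{ParPD} to extend crystalline cohomology to open varieties. By Park's recent theorem \cite{ParMS}, $\logSH(S)$ is equivalent to the category of motivic spectra of \cite{AHI}, so Theorem \ref{thm:A} can be read there too.

Merici's theorem concerns $S^1$-spectra, and one might hope to prove Theorem \ref{thm:A} at that level. This is impossible, even over a smooth surface.

\begin{thm}\label{thm:B}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $S=\A^2_k$. There is an object $G\in\SH^{S^1}(S)$ with $L_tG=0$ and $L_{\loget}\omega^*G\ne0$. Hence $\omega^*$ induces no functor $\SH^{S^1}_t(S)\to\logSH^{S^1}_{\loget}(S)$. More precisely, if $F$ represents the coherent cohomology of the fibre over the origin, then $F$ satisfies log-\'etale descent and $\omega_*F$ does not satisfy tame descent.
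\end{thm}

Finally we return to the setting of \cite{Mer}. The Nisnevich functor $\omega^*$ is fully faithful, and we show that its tame version inherits this property. Let $\widehat L$ be the localization of $\logSH^{S^1}(k)$ onto the log-\'etale hypersheaves.

\begin{thm}\label{thm:C}
Let $k$ be a perfect field of characteristic $p>0$ and finite cohomological dimension that admits resolution of singularities. If $G\in\SH^{S^1}(k)$ is a tame hypersheaf, then the unit $G\to\omega_*\widehat L\omega^*G$ is an equivalence. Thus Merici's functor $\omega_t^*$, followed by hypercompletion, is fully faithful on tame hypersheaves.
\end{thm}

By \eqref{eq:comp} this gives $G(X)\simeq(\widehat L\omega^*G)(\overline X,\partial X)$. It is an analogue, for all such $G$, of the comparison of tame and log-\'etale cohomology proved in \cite[Theorem 1.4]{Mer} for the mod $p^m$ motivic sheaves.

The proof of Theorem \ref{thm:A} uses no compactification of $X$ by a smooth scheme, and never computes $\omega_*$. After stratifying $X$, a tame cover is refined by Kummer covers over the pullback of an \'etale cover of $(\P^1_S)^m$. The direct image along $(\P^1_S)^m\to S$ is controlled by Poincar\'e duality, proved in the logarithmic setting by Park \cite{ParPD} following \cite{AHI}. Kummer covers are handled by the classical contraction argument for monodromic sheaves on $\Gm$. The idea of stratifying $X$ is already in \cite{Mer}. The proof of Theorem \ref{thm:C} uses Artin's theorem on joins, as does the comparison of tame and \'etale cohomology of proper schemes in \cite{HS}.

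\subsection*{Future perspectives}
One case of the expectations in \cite{Mer} is not settled here: $S^1$-spectra, or effective motives, over a \emph{field} without resolution of singularities. Theorem \ref{thm:A} does not imply it, and Theorem \ref{thm:B} shows that a proof must use something special to fields. We also do not know whether the functor $\omega^*_t$ of Theorem \ref{thm:A} is fully faithful or symmetric monoidal in general.

\section{Tame and log-\'etale motivic spectra}

All schemes are qcqs, smooth and \'etale morphisms are of finite presentation, and base schemes carry the trivial log structure. As in the proofs of \cite{Mer}, descent means descent for \v Cech nerves. Hyperdescent is needed only for Theorem \ref{thm:C}.

Let $K$ be a field with a morphism $\Spec K\to S$. An \emph{$S$-valuation} of $K$ is a valuation $v$ together with an extension of this morphism to $\Spec\cO_v$. Write $K_v^{\sh}$ for the fraction field of a strict henselization of $\cO_v$. A finite separable extension $(L,w)$ of $(K,v)$ is \emph{tame} if $[L_w^{\sh}:K_v^{\sh}]$ is invertible in $\cO_v$. An \'etale morphism $U\to X$ of $S$-schemes is a \emph{tame cover} if, for every $x\in X$ and every $S$-valuation $v$ of $k(x)$, there are a point $u\in U$ above $x$ and a tame extension of $v$ to $k(u)$. We need two facts.
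\begin{enumerate}
\item[(T1)] Tame covers are stable under base change and include Nisnevich covers. Every covering family of the tame site has a finite subcover \cite[Theorem 4.1]{HS}, so it is enough to consider single morphisms.
\item[(T2)] If $(L,w)/(K,v)$ is tame, then $L$ embeds over $K$ into $K_v^{\sh}(t_1^{1/n},\dots,t_r^{1/n})$, for some nonzero $t_i\in K^{\sh}_v$ and some $n$ invertible in $\cO_v$ \cite[\S6.2]{GR}.
\end{enumerate}

For a cover $Y'\to Y$ of (log) smooth $S$-schemes with \v Cech nerve $Y'_\bullet$, put
\[
C(Y'/Y)=\cofib\big(\colim\Sigma^\infty_+Y'_\bullet\to\Sigma^\infty_+Y\big).
\]
The localization $L_t\colon\SH(S)\to\SH_t(S)$ kills the localizing subcategory generated by the Tate twists of the $C(U/X)$, for tame covers $U\to X$ in $\Sm_S$. The localization $L_{\loget}\colon\logSH(S)\to\logSH_{\loget}(S)$ is defined in the same way from log-\'etale covers in $\lSm_S$. For $S^1$-spectra one omits the twists. We call $B\in\logSH(S)$ \emph{acyclic} if $L_{\loget}B=0$. The acyclic objects form a tensor ideal.

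In both $\SH$ and $\logSH$, a morphism $f$ of schemes gives an adjunction $f^*\dashv f_*$. If $f$ is smooth, $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. The functor $f_\sharp$ preserves acyclic objects, since it preserves their generators. We use the following results.
\begin{enumerate}
\item[(F1)] The functor $\omega_\sharp$ is symmetric monoidal and commutes with $f^*$ and $f_\sharp$. Its right adjoint $\omega^*$ is fully faithful and preserves colimits \cite[Construction 4.0.8]{BPOSH}. By adjunction, $\omega^*$ is lax symmetric monoidal, commutes with $f_*$, and commutes with $f^*$ for smooth $f$.
\item[(F2)] In $\SH$, every $f_*$ preserves colimits. For a closed immersion $i$ with quasi-compact open complement $j$, the functor $i_*$ is fully faithful and there are fibre sequences $j_\sharp j^*\to\mathrm{id}\to i_*i^*$ and $i_*i^!\to\mathrm{id}\to j_*j^*$. For separated morphisms of finite type there are functors $f_!$, with $f_!\simeq f_*$ if $f$ is proper and $f_\sharp\simeq f_!\Sigma^{\Omega_f}$ if $f$ is smooth (\cite{Ayo}, \cite[Appendix C]{Hoy}).
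\item[(F3)] In $\logSH$, if $\pi$ is a smooth projective morphism of qcqs schemes, then $\pi_\sharp\simeq\pi_*\Sigma^{\Omega_\pi}$. Here $\Sigma^{\Omega_\pi}$ is the tensor product with an invertible Thom object. This is the main theorem of \cite{ParPD}.
\end{enumerate}

Our object of study is the localizing subcategory
\[
\cK(S)=\{M\in\SH(S)\mid\omega^*M\text{ is acyclic}\}.
\]

\begin{lemma}\label{lem:dual}
If $D\in\logSH(S)$ is acyclic and lies in the localizing subcategory generated by dualizable objects, then $\omega_\sharp D\in\cK(S)$.
\end{lemma}
\begin{proof}
The projection map $D\otimes\omega^*\one\to\omega^*\omega_\sharp D$ is an equivalence for dualizable $D$. Both sides preserve colimits, so it is an equivalence for the given $D$. Its source is acyclic.
\end{proof}

Given a morphism $\one\to R$, we say that $R$ \emph{acts on} $N$ if the induced map $N\to R\otimes N$ has a retraction.

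\begin{lemma}\label{lem:act}
If $R\in\cK(S)$ acts on $N$, then $N\in\cK(S)$.
\end{lemma}
\begin{proof}
The map $\one\to\omega^*\one\to\omega^*R$, the lax monoidal structure and the retraction give maps
\[
\omega^*N\to\omega^*R\otimes\omega^*N\to\omega^*(R\otimes N)\to\omega^*N
\]
whose composite is the identity. The second object is acyclic.
\end{proof}

Let $g\colon U\to X$ be \'etale. We say that $M\in\SH(X)$ \emph{dies on} $U$ if $g^*M=0$. Put $e_U=C(U/X)\in\SH(X)$. It comes with a map $\one\to e_U$. It dies on $U$, because the \v Cech nerve splits over $U$.

\begin{lemma}\label{lem:idem}
Let $f\colon X\to S$ be a morphism, and let $M\in\SH(X)$ die on $U$.
\begin{enumerate}
\item The map $M\to e_U\otimes M$ is an equivalence.
\item The object $f_*e_U$ acts on $f_*M$. If $f$ is smooth, it also acts on $f_\sharp M$.
\item If $U=X\times_SV$ with $V\to S$ \'etale, then $f_*M$ dies on $V$.
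\end{enumerate}
\end{lemma}
\begin{proof}
For each term $h\colon U_m\to X$ of the \v Cech nerve we have $h_\sharp\one\otimes M\simeq h_\sharp h^*M=0$. This gives (1). By (1), the counit $f^*f_*e_U\to e_U$ gives a retraction of $M\to f^*f_*e_U\otimes M$. For (2), apply $f_*$ and use the map $f_*e_U\otimes f_*M\to f_*(f^*f_*e_U\otimes M)$, or apply $f_\sharp$ and use the projection formula. Part (3) is smooth base change.
\end{proof}

\section{Direct images of tamely trivial motives}

The goal of this section is Proposition \ref{prop:key}. We first prove three permanence properties of $\cK$.

\begin{lemma}\label{lem:etale}
Let $g\colon P'\to P$ be \'etale and surjective, and $M\in\SH(P)$. If $g^*M\in\cK(P')$, then $M\in\cK(P)$.
\end{lemma}
\begin{proof}
Put $B=\omega^*M$. By (F1), $g^*B$ is acyclic, hence so is $g_\sharp g^*B\simeq B\otimes\Sigma^\infty_+P'$. It follows that $B\otimes\colim\Sigma^\infty_+P'_\bullet$ is acyclic. The cofibre of its map to $B$ is $B\otimes C(P'/P)$, which is acyclic as well.
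\end{proof}

\begin{lemma}\label{lem:P1}
For $\pi\colon\P^1_P\to P$ we have $\pi_*\cK(\P^1_P)\subseteq\cK(P)$.
\end{lemma}
\begin{proof}
By (F1) and (F3), $\omega^*\pi_*M\simeq\pi_*\omega^*M\simeq\pi_\sharp\Sigma^{-\Omega_\pi}\omega^*M$. Both $\Sigma^{-\Omega_\pi}$ and $\pi_\sharp$ preserve acyclic objects.
\end{proof}

We write $[n]$ for the $n$-th power map of a torus.

\begin{lemma}\label{lem:kummer}
Let $n$ be invertible on $P$, and let $q\colon(\Gm^r)_P\to P$ be the projection. If $M\in\SH((\Gm^r)_P)$ dies on $[n]$, then $q_*M\in\cK(P)$.
\end{lemma}
\begin{proof}
Suppose first that $r=1$, and put $e=e_{[n]}$. By Lemma \ref{lem:etale} we may assume that $\mu_n$ is constant over $P$. By Lemmas \ref{lem:act} and \ref{lem:idem}(2), it suffices to show that $q_*e\in\cK(P)$. The terms of the \v Cech nerve of $[n]$ are disjoint unions of copies of $[n]$. So $e$ lies in the localizing subcategory $\mathcal T$ generated by the objects $[d]_\sharp\one\simeq[d]_*\one$, for $d\in\{1,n\}$.

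We claim that $q_*A\simeq q_!A[1]$ for $A\in\mathcal T$. Let $j\colon\Gm\to\P^1$ be the inclusion. For $c\in\{0,\infty\}$ let $i_c$ be the section at $c$, and put $\psi_c=i_c^*j_*$. Localization on $\P^1$ gives a fibre sequence
\begin{equation}\label{eq:ends}
q_!A\to q_*A\to\psi_0A\oplus\psi_\infty A.
\end{equation}
Let $j_0\colon\Gm\to\A^1$ be the inclusion and $a\colon\A^1\to P$ the projection. By localization on $\A^1$, the fibre of $q_*A\to\psi_0A$ is $a_*j_{0!}A$. Since $[d]$ extends to a finite endomorphism of $\A^1$ over $P$, we have
\[
a_*j_{0!}[d]_*\one\simeq a_*j_{0!}\one\simeq\operatorname{fib}(a_*\one\to a_*i_{0*}\one)=0,
\]
where the last step is homotopy invariance. As $a_*j_{0!}$ preserves colimits, $q_*A\to\psi_0A$ is an equivalence for all $A\in\mathcal T$. By symmetry, so is $q_*A\to\psi_\infty A$. The cofibre of the second map in \eqref{eq:ends} is therefore $q_*A$, which proves the claim.

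Since $\Omega_q$ is trivial, the claim and (F2) give $q_*e\simeq q_\sharp e(-1)[-1]$. Now let $\Gm^{\log}=(\P^1_P,0+\infty)$. The map $[n]$ extends to a Kummer \'etale cover $\Gm^{\log}\to\Gm^{\log}$, whose \v Cech nerve has terms $\Gm^{\log}\times\mu_n^m$. Let $D\in\logSH(P)$ be the cofibre $C(\Gm^{\log}/\Gm^{\log})$ of this cover. Then $D$ is acyclic, $\omega_\sharp D\simeq q_\sharp e$, and $D$ lies in the localizing subcategory generated by $\Sigma^\infty_+\Gm^{\log}$.

This last object is dualizable. Indeed, the square formed by $\Gm^{\log}$, $(\P^1,0)$, $(\P^1,\infty)$ and $\P^1$ is cocartesian, as one sees on the two standard affine charts. Hence $\Sigma^\infty_+\Gm^{\log}$ is the fibre of a map $\one\oplus\one\to\Sigma_+^\infty\P^1$. Lemma \ref{lem:dual}, applied to $D(-1)[-1]$, shows that $q_*e\in\cK(P)$.

For general $r$, let $\kappa_i$ be the cover that extracts an $n$-th root of the $i$-th coordinate. Put $M_0=M$, and let $M_i$ be the fibre of $M_{i-1}\to e_{\kappa_i}\otimes M_{i-1}$. Then $M_r$ is a colimit of objects $h_\sharp h^*M$ with $h$ factoring through $[n]$, so $M_r=0$. Thus $M$ is an iterated extension of the objects $e_{\kappa_i}\otimes M_{i-1}$. The $i$-th of these dies on $\kappa_i$. By Lemma \ref{lem:idem}(3), its direct image under the $i$-th projection to $\Gm$ dies on $[n]$, and the case $r=1$ applies.
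\end{proof}

The next lemma reduces a tame cover of a point to the covers treated above.

\begin{lemma}\label{lem:valuation}
Let $S=\Spec R$, let $K$ be a field over $R$, and let $U\to\Spec K$ be a tame cover. Then there exist
\begin{enumerate}
\item an $S$-morphism $\varphi\colon\Spec K\to P=(\P^1_S)^m$,
\item finitely many jointly surjective \'etale morphisms $V_\alpha\to P$, and integers $n_\alpha$ invertible on $V_\alpha$,
\item morphisms $t_\alpha\colon\Spec K\times_PV_\alpha\to\Gm^{r_\alpha}$,
\end{enumerate}
such that each pullback $t_\alpha^*[n_\alpha]$ admits a $K$-morphism to $U$.
\end{lemma}
\begin{proof}
Let $\mathcal Z$ be the Zariski--Riemann space of valuation rings of $K$ containing the image of $R$. It is quasi-compact.

Fix $v\in\mathcal Z$. By (T2) there are $n$ invertible in $\cO_v$ and $t\in\Gm^r(K_v^{\sh})$ such that $U$ has a point over $K_v^{\sh}(t^{1/n})$. As $K_v^{\sh}$ contains the $n$-th roots of unity, all components of $t^*[n]$ are isomorphic. So $t^*[n]$ maps to $U$. We have $K_v^{\sh}=\cO_v^{\sh}\otimes_{\cO_v}K$, and $\cO_v^{\sh}$ is a filtered colimit of standard \'etale $\cO_v$-algebras with nonzero special fibre. Hence $t$ and the map $t^*[n]\to U$ are defined over $Q\otimes_{\cO_v}K$ for one such algebra $Q=\cO_v[y,h^{-1}]/(g)$, where $g$ is monic and $g'$ is invertible in $Q$.

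Let $b\in\cO_v^s$ be the tuple of coefficients of $g$ and $h$, omitting the leading coefficient of $g$. Replacing them by variables gives polynomials $\mathbf g,\mathbf h$ over $\A^s_S$. The scheme
\[
V_v=\{\mathbf g=0,\ n\,\mathbf h\,\mathbf g'\text{ invertible}\}\subseteq\A^s_S\times\A^1
\]
is \'etale over $\A^s_S\subseteq P_v=(\P^1_S)^s$, and its pullback along $b$ is $\Spec Q$. The point $b\in P_v(K)$ gives a continuous map $\mathcal Z\to P_v$, sending a valuation to its centre. The preimage $\mathcal Z_v$ of the image of $V_v$ is an open neighbourhood of $v$.

Choose $v_1,\dots,v_l$ such that the $\mathcal Z_{v_\alpha}$ cover $\mathcal Z$. Let $P$ be the product of the $P_{v_\alpha}$ over $S$, let $\varphi$ be the induced $K$-point, and let $V_\alpha\to P$ be the pullback of $V_{v_\alpha}$. Every point in the closure $Z$ of the image of $\varphi$ is the centre of some element of $\mathcal Z$. So $V_1,\dots,V_l$ cover $Z$. The complement of their images is closed, hence quasi-compact, and misses $Z$. It is contained in a quasi-compact open $V_0\subseteq P-Z$. As $\Spec K\times_PV_0$ is empty, we can add $V_0$ to the family with $n_0=1$ and $r_0=0$.
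\end{proof}

\begin{prop}\label{prop:key}
Let $f\colon X\to S$ be a morphism of qcqs schemes and $U\to X$ a tame cover. If $M\in\SH(X)$ dies on $U$, then $f_*M\in\cK(S)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:etale} and smooth base change, we may assume that $S$ is affine. Call an $X$-scheme $Z$ \emph{good} if every $N\in\SH(Z)$ that dies on $U_Z$ has its direct image to $S$ in $\cK(S)$. We must show that $X$ is good.

\emph{Step 1.} Every scheme over a good scheme is good, by Lemma \ref{lem:idem}(3). Next, let $i\colon Z'\to Z$ be a closed immersion with quasi-compact open complement $j\colon Z''\to Z$. If $Z'$ and $Z''$ are good, then so is $Z$. Indeed, if $N$ dies on $U_Z$, then $i^!N$ and $j^*N$ die on $U_{Z'}$ and $U_{Z''}$ by \'etale base change, and we use the sequence $i_*i^!N\to N\to j_*j^*N$.

\emph{Step 2.} Every $x\in X$ lies in a good constructible locally closed subscheme. Apply Lemma \ref{lem:valuation} to $K=k(x)$. Let $\Spec B$ be an affine neighbourhood of $x$. Then $\Spec K$ is the cofiltered limit of the schemes $Z=\Spec(B/I)[1/b]$, where $I$ is a finitely generated ideal vanishing at $x$ and $b(x)\neq0$. All the data of the lemma are of finite presentation, so they extend to one such $Z$. We obtain $\varphi\colon Z\to P$ and, putting $Z_\alpha=Z\times_PV_\alpha$, morphisms
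\[
t_\alpha\colon Z_\alpha\to(\Gm^{r_\alpha})_{V_\alpha}
\]
over $V_\alpha$ such that $t_\alpha^*[n_\alpha]$ maps to $U$ over $X$.

Let $N\in\SH(Z)$ die on $U_Z$. Then $N|_{Z_\alpha}$ dies on $t^*_\alpha[n_\alpha]$, so $t_{\alpha*}(N|_{Z_\alpha})$ dies on $[n_\alpha]$. Its direct image to $V_\alpha$ is $(\varphi_*N)|_{V_\alpha}$, which therefore lies in $\cK(V_\alpha)$ by Lemma \ref{lem:kummer}. By Lemma \ref{lem:etale}, $\varphi_*N\in\cK(P)$. Applying Lemma \ref{lem:P1} $m$ times shows that $Z$ is good.

\emph{Step 3.} The constructible topology of $X$ is quasi-compact, so finitely many of the subschemes from Step 2 cover $X$. Choose finitely many quasi-compact opens of which they are all Boolean combinations. Each atom of the Boolean algebra generated by these opens, with its reduced structure, maps to a good scheme and so is good. Removing the opens one at a time and using Step 1, we conclude that $X$ is good.
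\end{proof}

\section{A motive over the affine plane}\label{sec:counter}

In this section $k$ is algebraically closed of characteristic $p>0$, and we work with $S^1$-spectra. We identify a Nisnevich sheaf of abelian groups with its Eilenberg--Mac Lane sheaf of spectra. Colimits in $\SH^{S^1}(S)$ are computed on sections.

Choose an ordinary curve $C$ of genus $2$ and a connected \'etale cover $C'\to C$ with group $\Gamma=\Z/p$. Put
\[
A=\bigoplus_{n\ge0}H^0(C,\Omega_C^{\otimes n}),\qquad A'=\bigoplus_{n\ge0}H^0(C',\Omega_{C'}^{\otimes n}),
\]
so that $A=(A')^\Gamma$. A basis $x,y$ of $A_1$ defines the canonical map $C\to\P^1$. The rings $A$ and $A'$ are normal of dimension $2$ and finite over $k[x,y]$, hence flat over it. Put $S=\Spec k[x,y]$. Let $i\colon s\to S$ be the origin and $j\colon X\to S$ its complement. Over $X$, the map $\Spec A'\to\Spec A$ is the pullback of $C'\to C$ along $X\to\P^1$.

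The trace $\tr\colon A'_1\to A_1$ is Serre dual to $H^1(C,\cO)\to H^1(C',\cO)$. The latter map kills the Artin--Schreier class of the cover, which is nonzero. So we can choose a linear form
\begin{equation}\label{eq:lambda}
\lambda\colon A_1\to k,\qquad\lambda\ne0,\qquad\lambda\circ\tr=0.
\end{equation}
There are infinitely many isogeny classes of elliptic curves over $k$, so we can also choose an elliptic curve $E$ with $\Hom(\operatorname{Jac}C',E)=0$. Every morphism from $C$ or $C'$ to $E$ is then constant, over any extension field.

For $B\in\{A,A'\}$ and $T\in\Sm_S$, put $T_B=T\times_S\Spec B$. The vertex of $\Spec B$ gives a closed immersion $T_s\to T_B$. Define presheaves
\[
\cE_B(T)=E(T_B),\qquad\cE_0(T)=E(T_s),
\]
and let $\cU_B$ be the kernel of the restriction map $\cE_B\to\cE_0$.

\begin{lemma}\label{lem:U}
The presheaf $\cE_B$ is invariant under dense open immersions. The sheaves $\cE_B$, $\cE_0$ and $\cU_B$ lie in $\SH^{S^1}(S)$, the sequence $\cU_B\to\cE_B\to\cE_0$ is a fibre sequence there, and $i^*\cU_B=0$.
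\end{lemma}
\begin{proof}
Let $\widetilde B\to\Spec B$ be the resolution by the total space of the tangent bundle of $C$ or $C'$, which contracts the zero section. The scheme $T\times_S\widetilde B$ is smooth over $k$. By Weil's extension theorem, a rational map from $T_B$ to $E$ extends to it. The extension is constant on the fibres of $\sigma\colon T\times_S\widetilde B\to T_B$, by the choice of $E$. As $\sigma$ is proper and $\sigma_*\cO=\cO$, it descends to $T_B$. This proves the first assertion.

A presheaf that takes finite disjoint unions to products and is invariant under dense open immersions satisfies Nisnevich excision, and so has no higher Nisnevich cohomology. Also $\cE_B$ is $\A^1$-invariant, since $T_B$ is reduced and $E$ contains no rational curve. Hence $\cE_B\in\SH^{S^1}(S)$. For the same reasons $E\in\SH^{S^1}(k)$, and $\cE_0=i_*E$. The map $\cE_B\to\cE_0$ is surjective on henselian stalks because $E$ is smooth. So its fibre is $\cU_B$.

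The sheaf $\cE_B$ is represented by the Weil restriction $H$ of $E$ along $\Spec B\to S$, a smooth $S$-group scheme of finite type \cite[\S7.6]{BLR}. On presheaves, $i^*$ is computed by sifted colimits, since $T\mapsto T_s$ preserves finite products. It therefore commutes with $\Omega^\infty$ on connective objects, and sends the Eilenberg--Mac Lane presheaf of $H$ to that of $H_s$. Now
\[
H_s(T)=E\big(T\times\Spec B/(x,y)\big).
\]
The grading of $B/(x,y)$ gives an $\A^1$-family of ring endomorphisms joining the identity to the augmentation. Hence $H_s\to E$ is an $\A^1$-homotopy equivalence of presheaves of groups. So $i^*\cE_B\to i^*i_*E\simeq E$ is an equivalence in $\SH^{S^1}(k)$, and $i^*\cU_B=0$.
\end{proof}

Since $T_{A'}/\Gamma=T_A$, the formula $u\mapsto\sum_{\gamma\in\Gamma}\gamma^*u$ defines a $\Gamma$-invariant norm map $N\colon\cU_{A'}\to\cU_A$. Put
\[
G=\cofib\big((\cU_{A'})_{h\Gamma}\xrightarrow{N}\cU_A\big)\in\SH^{S^1}(S).
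\]

\begin{lemma}\label{lem:Gtame}
We have $L_tG=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:U}, $i^*G=0$. The localization theorem \cite[\S3, Theorem 2.21]{MV} gives $G\simeq j_\sharp j^*G$.

A finite scheme over a strictly henselian local ring has no nontrivial $\Gamma$-torsor. So there is an \'etale cover $W_0\to\P^1$ over which the torsor $C'\to C$ becomes trivial. Put $W=X\times_{\P^1}W_0$. For an $S$-valuation $v$ of a residue field $K$ of $X$, the point of $\P^1(K)$ extends to $\cO_v$, and then lifts to $W_0(\cO_v^{\sh})$. Hence $W\to X$ is a tame cover.

Over $W$ we have $\cU_{A'}\cong\bigoplus_\Gamma\cU_A$, and $N$ is the sum map. So $j^*G$ dies on $W$. As in Lemma \ref{lem:idem}(1), it follows that $j^*G\simeq C(W/X)\otimes j^*G$. Thus $G$ lies in the localizing subcategory generated by the objects $C(W\times_XT/T)$ with $T\in\Sm_X$, which are killed by $L_t$.
\end{proof}

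The cohomology of the structure sheaf on $\lSm_k$ is $\bcube$-invariant and satisfies log-\'etale descent (\cite[Chapter 9]{BPO}, \cite{Niz}). Its direct image under $i$ is an object $F\in\logSH^{S^1}_{\loget}(S)$, with $F(Y)=R\Gamma(\underline Y_s,\cO)$.

\begin{lemma}\label{lem:Gmap}
There is a nonzero morphism $\omega^*G\to F$.
\end{lemma}
\begin{proof}
Let $\cO_s$ be the sheaf $T\mapsto\cO(T_s)$ on $\Sm_S$. By flatness, $T\times_S\Spec(B/B_{\ge2})$ is a first order thickening of $T_s$ with ideal $B_1\otimes_k\cO_{T_s}$. A section of $\cU_B(T)$ restricts on it to a deformation of the zero map $T_s\to E$. After fixing $\Lie E\cong k$, this gives a homomorphism
\[
\delta_B\colon\cU_B\to B_1\otimes_k\cO_s.
\]
It is compatible with $A\subseteq A'$ and with the action of $\Gamma$. Hence $\delta_A\circ N=\tr\circ\,\delta_{A'}$. As $E$ is smooth, $\delta_A$ is surjective on the henselization of $S$ at $s$. By \eqref{eq:lambda}, the map $\lambda\circ\delta_A$ is nonzero and factors through $\operatorname{coker}N$. The sheaf $G$ is connective with $\pi_0G=\operatorname{coker}N$. We get a morphism $G\to\cO_s$ of Nisnevich sheaves of spectra on $\Sm_S$ that is nonzero on $\pi_0$.

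The category $\logSH^{S^1}(S)$ is a full subcategory of presheaves on $\SmlSm_S$, the category of smooth $S$-schemes with a relative strict normal crossing divisor \cite[Theorem 1.3.1]{BPOSH}. For $Y\in\SmlSm_S$, the open $Y^\circ$ is dense in $\underline Y$ and in $\underline Y_s$. So $\cE_B$ and $\cE_0$ take the same values on $\underline Y$ and on $Y^\circ$, and hence $(\omega^*G)(Y)\simeq G(\underline Y)$. Evaluating $G\to\cO_s$ on $\underline Y$ gives a morphism $\omega^*G\to F$. It is nonzero, since it restricts to $G\to\cO_s$ on $\Sm_S$.
\end{proof}

\section{Kummer \'etale cohomology of projective log schemes}\label{sec:ff}

In this section $k$ is a perfect field of characteristic $p>0$ and finite cohomological dimension. Write $a_{\ket}$ and $a_{\loget}$ for the Kummer \'etale and log-\'etale hypersheafifications of presheaves of spectra on $\lSm_k$.

For $Y\in\lSm_k$, the Kummer \'etale cohomological dimension is bounded in terms of $\dim Y$ and $k$. Indeed, this holds for the \'etale topology, and the higher direct images to the \'etale site are computed by the cohomology of groups $\prod_{\ell\neq p}\Z_\ell(1)^r$ with $r\le\dim Y$. Log-\'etale cohomology is the colimit of the Kummer \'etale cohomology of dividing covers \cite[Theorem 5.1.2]{BPO}, so the same bound holds for it. Consequently, for both topologies, hypersheaves are Postnikov complete and closed under colimits of presheaves, and hypersheafification lowers the connectivity of sections over $Y$ by a bounded amount \cite[\S2]{CM}. Moreover
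\begin{equation}\label{eq:div}
(a_{\loget}B)(Y)\simeq\colim_{Y'\to Y\text{ dividing}}(a_{\ket}B)(Y').
\end{equation}

Every Kummer \'etale cover of $Y$ is refined by a cover $V[n]\to V\to Y$ of the following form \cite[\S2]{Niz}. The map $V\to Y$ is a strict \'etale cover, each component of $V$ has a chart, $n$ is prime to $p$, and $V[n]$ is obtained by extracting $n$-th roots of the charts. Below, $U^m$ denotes the $m$-fold fibre product over $Y$.

\begin{lemma}\label{lem:artin}
Let $Y\in\lSm_k$ be projective, and let $U\to Y$ and $W\to U^m$ be Kummer \'etale covers. Then there is a refinement $U'\to U$ such that $U'^m\to U^m$ factors through $W$. Hence \v Cech cohomology computes Kummer \'etale cohomology on $Y$.
\end{lemma}
\begin{proof}
We may assume that $U=V[n]$. Over a strict henselization $T$ of $V^m$, the scheme $V[N]^m$ is a disjoint union of copies of the standard Galois cover of $T$ of level $N$. These standard covers are cofinal among Kummer \'etale covers of $T$. So over $T$ the map $V[N]^m\to U^m$ lifts to $W$, for some multiple $N$ of $n$ that is prime to $p$. By quasi-compactness there are a single $N$ and a strict \'etale cover $W'\to V^m$ over which such a lift exists. Since $Y$ is projective, Artin's theorem \cite[Theorem 4.1]{Art} gives an \'etale cover $V'\to V$ such that $V'^m\to V^m$ factors through $W'$. Take $U'=V'\times_VV[N]$.

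It follows that a presheaf with zero sheafification has no \v Cech cohomology on $Y$. This gives the last assertion.
\end{proof}

\begin{prop}\label{prop:proper}
Let $Y\in\lSm_k$ be projective, and let $G$ be a tame hypersheaf of spectra on $\Sm_k$. Then $G(Y^\circ)\to(a_{\ket}\omega^*G)(Y)$ is an equivalence.
\end{prop}
\begin{proof}
Let $\mathcal C$ be the category of Kummer \'etale $Y$-schemes of finite type. Give it the topology $\sigma$ in which a sieve on $T$ is covering if it contains $T\times_YU$ for some Kummer \'etale cover $U\to Y$. For a presheaf of spectra $B$ on $\mathcal C$ that takes finite disjoint unions to products, put
\[
\Phi B(T)=\big(a_{\ket}B(T\times_Y-)\big)(Y).
\]
If the homotopy groups of $B$ vanish in large degrees, Lemma \ref{lem:artin} gives
\[
\Phi B(T)\simeq\colim_U\Tot B(T\times_YU_\bullet).
\]
This is the plus construction for $\sigma$, so $B\to\Phi B$ is an isomorphism on $\sigma$-homotopy sheaves. Also $\Phi B$ is a $\sigma$-sheaf: for such $B$ the filtered colimit commutes with totalizations, and the product of the \v Cech nerves of $U$ and $U'$ is the \v Cech nerve of $U\times_YU'$.

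For general $B$ we have $\Phi B\simeq\lim_n\Phi(\tau_{\le n}B)$, and the fibre of $\Phi B\to\Phi(\tau_{\le n}B)$ is $(n-c)$-connective for a constant $c$. Hence $\Phi B$ is a $\sigma$-hypersheaf, and $B\to\Phi B$ is still an isomorphism on $\sigma$-homotopy sheaves. So $B\simeq\Phi B$ whenever $B$ is a $\sigma$-hypersheaf.

It remains to see that $\omega^*G$ is one. The functor $T\mapsto T^\circ$ from $\mathcal C$ to \'etale $Y^\circ$-schemes preserves finite limits, so it suffices to show that it takes $\sigma$-covers to tame covers. By (T1), we need only consider $V[n]^\circ\to Y^\circ$. Let $v$ be a $k$-valuation of a residue field of $Y^\circ$. By properness $\Spec\cO_v$ maps to $\underline Y$, and $\Spec\cO_v^{\sh}$ lifts to $\underline V$. Finally, $V[n]^\circ\to V^\circ$ is a Kummer cover of degree prime to $p$.
\end{proof}

Assume from now on that $k$ admits resolution of singularities in the sense of \cite[Definition 7.6.3]{BPO}, as in \cite{Mer}. A morphism in $\lSm_k$ is \emph{admissible} if it is proper and an isomorphism on interiors. Admissible morphisms admit a calculus of right fractions \cite[Proposition 7.6.6]{BPO} and are inverted in $\logSH^{S^1}(k)$. After they are inverted in $\lSm_k$, the object $\bcube$ becomes an interval in the sense of Morel and Voevodsky; see \cite{BPO,Par25}. Put
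\[
B^{\adm}(Y)=\colim_{Y'\to Y\text{ admissible}}B(Y'),\qquad(\Sing B^{\adm})(Y)=\colim_{[n]\in\Delta^{\mathrm{op}}}B^{\adm}(Y\times\bcube^n).
\]
The first operation is the localization at admissible morphisms, and the second is the further localization at $\bcube$ \cite[\S2.3]{MV}.

\begin{lemma}\label{lem:formula}
For $B\in\logSH^{S^1}(k)$ we have $\widehat LB\simeq\Sing\big((a_{\ket}B)^{\adm}\big)$.
\end{lemma}
\begin{proof}
Each of the three operations induces an equivalence on maps to $\widehat L$-local objects. So we only have to show that the result is a log-\'etale hypersheaf. Dividing covers are admissible, so $(a_{\ket}B)^{\adm}\simeq(a_{\loget}B)^{\adm}$ by \eqref{eq:div}. Hypersheaves are closed under colimits, so $\Sing$ preserves them. It remains to see that $(-)^{\adm}$ does too.

Let $V\to Y$ be log-\'etale and $V'\to V$ admissible. By flattening \cite{RG} and resolution, there is an admissible $Y'\to Y$ over which the strict transforms of $\underline V$ and $\underline V'$ are flat, hence quasi-finite. The map between these strict transforms is then finite and birational. As $V\times_YY'$ is normal with dense interior, $V\times_YY'\to V$ factors through $V'$. Thus the $V\times_YY'$ are cofinal among admissible morphisms to $V$. For a hypersheaf $B'$, the restriction of $B'^{\adm}$ to the small log-\'etale site of $Y$ is therefore the filtered colimit of the hypersheaves $B'(-\times_YY')$, and so is a hypersheaf.
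\end{proof}

\section{Proof of the main theorems}

We prove Theorem \ref{thm:A} with general coefficients. Consider a commutative square
\[
\begin{tikzcd}
\logSH(S)\ar[r,"\omega_\sharp"]\ar[d,"\gamma"']&\SH(S)\ar[d,"\gamma"]\\
\cB\ar[r,"\omega_\sharp"]&\cA
\end{tikzcd}
\]
of presentably symmetric monoidal stable $\infty$-categories and colimit-preserving symmetric monoidal functors. Assume that the right adjoint $\omega^*\colon\cA\to\cB$ preserves colimits, and call its right adjoint $\omega_*$. Let $L_t\colon\cA\to\cA_t$ kill the localizing tensor ideal generated by the $\gamma C(U/X)$ for tame covers. Define $L_{\loget}\colon\cB\to\cB_{\loget}$ in the same way from log-\'etale covers.

\begin{thm}\label{thm:general}
The functor $L_{\loget}\omega^*$ factors through $L_t$ as a colimit-preserving, lax symmetric monoidal functor $\omega_t^*\colon\cA_t\to\cB_{\loget}$. The functor $\omega_*$ sends $\cB_{\loget}$ into $\cA_t$, and this restriction is right adjoint to $\omega_t^*$.
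\end{thm}
\begin{proof}
The kernel of $L_t$ is generated, as a localizing subcategory, by the objects
\[
N=\gamma(f_\sharp e_U)\otimes M,
\]
where $f\colon X\to S$ is smooth, $U\to X$ is a tame cover and $M\in\cA$. Put $R=f_*e_U$. By Proposition \ref{prop:key}, $\omega^*R$ is acyclic, so $L_{\loget}\gamma\omega^*R=0$. By Lemma \ref{lem:idem}(2), $R$ acts on $f_\sharp e_U$, so $\gamma R$ acts on $N$. The exchange map $\gamma\omega^*R\to\omega^*\gamma R$ is compatible with the maps from $\one$. As in Lemma \ref{lem:act}, the composite
\[
\omega^*N\to\gamma\omega^*R\otimes\omega^*N\to\omega^*(\gamma R\otimes N)\to\omega^*N
\]
is the identity. Hence $L_{\loget}\omega^*N=0$.

Since $L_{\loget}\omega^*$ preserves colimits, it kills the whole kernel of $L_t$, and so factors as claimed. Passing to right adjoints gives the assertion about $\omega_*$. Finally, $\omega_t^*$ is the composite of the inclusion $\cA_t\subseteq\cA$, of $\omega^*$ and of $L_{\loget}$, each of which is lax symmetric monoidal.
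\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:descent}]
Apply Theorem \ref{thm:general} with $\gamma$ the identity. For the first variant take $\cA=\SH(S)$, and for $\cB$ the category of $\omega^*\one$-modules in $\logSH(S)$. For the second take $\cA=\DM(k)$ and $\cB=\logDM(k)$, with $\gamma$ adding transfers. In each case $\omega_\sharp$ sends a set of compact generators to compact objects, so $\omega^*$ preserves colimits. The corollary restates that $\omega_*E\in\SH_t(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $G$ and $F$ from \S\ref{sec:counter}. We have $L_tG=0$ by Lemma \ref{lem:Gtame}. By Lemma \ref{lem:Gmap},
\[
\map(L_{\loget}\omega^*G,F)\simeq\map(\omega^*G,F)\simeq\map(G,\omega_*F)
\]
is nonzero. So $L_{\loget}\omega^*G\neq0$, and $\omega_*F$ does not lie in $\SH^{S^1}_t(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
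It suffices to check that the unit is an equivalence on each smooth affine $X$. By Chow's lemma and resolution, $X=Y^\circ$ for a projective $Y\in\SmlSm_k$. By \eqref{eq:comp}, the unit at $X$ is the map $(\omega^*G)(Y)\to(\widehat L\omega^*G)(Y)$. Projective log schemes are cofinal among the admissible morphisms to $Y\times\bcube^n$. So Proposition \ref{prop:proper} gives
\[
(a_{\ket}\omega^*G)^{\adm}(Y\times\bcube^n)\simeq G(X\times\A^n)\simeq G(X).
\]
By Lemma \ref{lem:formula}, the unit is an equivalence. For any $G'\in\SH^{S^1}(k)$ we then get
\[
\map(\widehat L\omega^*G',\widehat L\omega^*G)\simeq\map(G',\omega_*\widehat L\omega^*G)\simeq\map(G',G).\qedhere
\]
\end{proof}

\end{document}
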